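# Optimal Tracking of Gauss–Markov Processes over Packet-Drop Channels with Delayed Acknowledgments

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observer describes many independent Gauss–Markov processes to a state estimator with zero delay, using fixed-rate packets that are erased independently. Khina, Kostina, Khisti and Hassibi determined the distortion–rate region when every packet is acknowledged at once. For a delay of one time unit they gave only an achievable scheme. We prove a matching converse for every acknowledgment delay: above a finite rate threshold, leaky predictive quantization with linear estimation is exactly optimal among all codes. For a fixed horizon this determines the whole distortion–rate region, even for unstable processes and even without acknowledgments. For stable processes and the time-averaged distortion, the threshold does not depend on the horizon, and it is zero when the memory is weak. For unit delay we give an explicit threshold and a two-dimensional recursion for the optimum, and we show that greedy quantization is no longer optimal. Finally, we show that the threshold cannot be removed.

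## I. Introduction

Remote estimation over a packet network faces two impairments: packets carry finitely many bits, and some of them are lost. Prediction saves bits, but it can backfire when the estimator lacks the packets on which it is based. Acknowledgments (ACKs) resolve this conflict only if they return before the next transmission.

Without erasures, and with many processes tracked together, the problem is the sequential coding problem of Viswanathan and Berger [2]; see also [3], [4]. Khina *et al.* [1, Ths. 1 and 2] determined its distortion–rate region for Gauss–Markov processes, allowing random rates. Their result covers independent identically distributed (i.i.d.) erasures with instantaneous ACKs. In that case differential pulse-code modulation (DPCM) minimizes the distortions at all times simultaneously.

With late ACKs, one packet must serve several possible estimators, as in multiple-description coding. For unit delay, [1, Sec. VI] proposes a greedy scheme based on Kaspi's problem [5], [6], without a converse. Longer delays are left open there.

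In the absence of ACKs, Huang *et al.* [7] and Arildsen *et al.* [8] optimized linear predictive quantizers, often called leaky DPCM, within their own class. Song *et al.* [9] found certain supporting hyperplanes of the rate region when the decoder holds either all the packets or only the latest one. Bounds for burst erasures that meet in the high-resolution limit appear in [10]. We know of no earlier exact characterization for i.i.d. erasures with delayed or absent ACKs.

In this paper we extend the characterization of [1] to delayed ACKs. The model is given in Sec. II. In Sec. III we prove that, for every delay, leaky DPCM is optimal among all codes above a finite rate threshold. In Sec. IV we treat unit delay under an explicit condition, and we show that present and future distortions compete. In Sec. V we disprove the natural conjecture that leaky DPCM is optimal at all rates. Sec. VI describes what remains open.

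The scheme is that of [7], [8], adapted to the ACK history. Our contribution is the converse. It borrows Ozarow's idea [11] of an auxiliary observation that makes descriptions conditionally independent, which was applied to sequential coding in [9]. We combine this idea with Talagrand's transportation inequality [12]; see [13] for an earlier use of that inequality in a network converse.

### A. Notation

Frames of length $N$ are boldface, and $x^t=(x_1,\dots,x_t)$. For an index set $H$, $x_H=(x_\nu)_{\nu\in H}$. The Euclidean and operator norms are both written $\|\cdot\|$. The rate $R$ is in bits, and information quantities in the proofs are in nats. We write $\mathrm{mmse}(\mathbf s|f)=\frac1N\mathbb E\|\mathbf s-\mathbb E[\mathbf s|f]\|^2$.

## II. Problem Statement

*State dynamics.* The frames obey
$$\mathbf s_t=\alpha\mathbf s_{t-1}+\mathbf w_t,\qquad t=1,\dots,T,\qquad \mathbf s_0=0,$$
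with $\alpha\ne0$. The noise entries are independent zero-mean Gaussians. Their variance is normalized to $1$ for $t\ge2$ and equals $W_1\ge1$ for $t=1$. If $|\alpha|<1$, we put $S=1/(1-\alpha^2)$ and assume $W_1\le S$. The choice $W_1=1$ is the fixed-parameter model of [1], and $W_1=S$ gives a stationary process.

*Channel.* The packet $f_t$ takes at most $2^{NR}$ values, where $R>0$. It arrives if $b_t=1$ and is erased if $b_t=0$. The $b_t$ are i.i.d., independent of the source, with $\Pr(b_t=1)=\beta\in(0,1)$. Throughout,
$$q=2^{-2R},\qquad\bar\beta=1-\beta .$$

*Observer.* With ACK delay $d$, the packet $f_t$ is a function of $(\mathbf s^t,b^{t-d-1})$. The case $d=0$ corresponds to instantaneous ACKs, and $d\ge T-1$ to no ACKs.

*State estimator.* The estimate $\hat{\mathbf s}_t$ is a function of $b^t$ and of the packets received up to time $t$.

*Distortion.* The distortion at time $t$ is $D_t=\frac1N\mathbb E\|\mathbf s_t-\hat{\mathbf s}_t\|^2$.

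**Definition 1.** The *distortion–rate region* is the closure of the set of tuples that dominate $(D_1,\dots,D_T)$ for some code of some frame length $N$. The minimum of $\frac1T\sum_tD_t$ over the region is denoted by $\bar D^*_T$.

The region is convex, because the processes can be split into separately coded groups.

## III. Distortion–Rate Region with Delayed ACKs

We arrange the ACK histories in a tree. A *node* is a pair $\nu=(t,b^{t-d-1})$, and $p_\nu$ is its probability. Its children are the nodes of time $t+1$ consistent with it. A code assigns to each node a packet $f_\nu$ that is a function of $\mathbf s^t$.

The strict ancestors of $\nu$ of times at least $t-d$ form the *pending* set $\Pi=\Pi_\nu$. The older ancestors whose packets arrived form the set $A=A_\nu$. The pending packets that arrived form a subset $J\subseteq\Pi$, which has probability $\pi_J=\beta^{|J|}\bar\beta^{|\Pi\setminus J|}$. We write
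$$G=A\cup J,\qquad G^+=G\cup\{\nu\},\qquad A^+=A\cup\{\nu\}.$$

Given predictor coefficients $a=(a_\nu)$ with $a_\nu\in\mathbb R^{\Pi_\nu}$, define a scalar Gaussian model $\mathsf Q$ recursively by
$$y_\nu=s_t-a_\nu^\top u_\Pi-\mathbb E_{\mathsf Q}[s_t-a_\nu^\top u_\Pi\mid u_A],\qquad u_\nu=(1-q)y_\nu+z_\nu. \tag{1}$$
Here $z_\nu\sim\mathcal N(0,q(1-q)\sigma_\nu^2)$ is a fresh independent noise, and $\sigma_\nu^2=\mathbb E_{\mathsf Q}y_\nu^2$. Let $D_t(a)$ be the conditional variance of $s_t$ given the variables $u_\nu$ received up to time $t$, averaged over $b^t$.

**Theorem 1 (Distortion–rate region).** *Fix $\beta\in(0,1)$ and $d\ge1$.*

*(i) For all $\alpha$, $W_1$ and $T$ there is $R_0<\infty$ such that, for $R\ge R_0$, the distortion–rate region is the closed convex hull of*
$$\bigcup_a\{(D_1,\dots,D_T):\ D_t\ge D_t(a)\text{ for all }t\}.$$

*(ii) For every $\bar\alpha<1$ there is $\varepsilon=\varepsilon(\bar\alpha,\beta,d)>0$ such that, if $|\alpha|\le\bar\alpha$ and $\alpha^22^{-2R}\le\varepsilon$, then*
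$$\bar D_T^*=\min_a\frac1T\sum_{t=1}^TD_t(a)\qquad\text{for every }T.$$

*Remark 1.* For $d=0$ there are no coefficients to choose. Then (1) gives $D_t=(\alpha^2D_{t-1}+1)(\bar\beta+\beta q)$ for $t\ge2$, which is the recursion of [1].

*Remark 2.* Part (i) includes channels without ACKs. Part (ii) is uniform in $T$, so it also determines the steady-state value $\limsup_T\bar D_T^*$. When $|\alpha|$ is small, it applies at every rate.

We regard $y_\nu$ and $\hat s_{\nu,J}=\mathbb E_{\mathsf Q}[s_t|u_{G^+}]$ as fixed linear forms in the variables $s$ and $u$. These forms can be evaluated under any law, and entrywise on frames. Since $\mathsf Q$ is nonsingular, a linear identity that holds $\mathsf Q$-almost surely is an identity of forms.

### A. Achievability

**Scheme 1 (Leaky DPCM).**

*Offline.* For each node $\nu$, draw $\lfloor2^{NR}\rfloor$ independent uniform points on the sphere of radius $\sigma_\nu\sqrt{N(1-q)}$.

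*Observer.* At node $\nu$:

- Computes $\mathbf y_\nu$ from $\mathbf s_t$ and the earlier codewords.
- Sends the index of the codeword $\mathbf u_\nu$ closest to $\mathbf y_\nu$.

*State estimator.* Applies the linear estimator of the model $\mathsf Q$ to the received codewords.

*Performance analysis.* A spherical cap of angle $\vartheta<\pi/2$ has measure $(\sin\vartheta)^{N+o(N)}$. Hence the squared sine of the angle between $\mathbf u_\nu$ and $\mathbf y_\nu$ tends to $q$ in probability. Given the source and the earlier codewords, the component of $\mathbf u_\nu$ orthogonal to $\mathbf y_\nu$ has a uniform direction. It is therefore asymptotically orthogonal to each of these finitely many vectors.

By induction, the normalized Gram matrix of the frames and codewords converges in probability to the covariance matrix of $\mathsf Q$. The codewords have fixed norms, so the convergence also holds in mean. Thus some deterministic codebooks approach all the values $D_t(a)$ at once. ∎

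### B. Choice of the Predictor

We prove both parts of the converse together. In case (i), fix arbitrary weights $\lambda_t>0$. In case (ii), take $\lambda_t=1$. By convexity it suffices to find $a$ such that every code satisfies
$$\sum_t\lambda_tD_t\ge\sum_t\lambda_tD_t(a). \tag{2}$$
Constants $C$ and $O(\cdot)$ depend only on $(\alpha,W_1,T,\beta,d)$ in case (i), and only on $(\bar\alpha,\beta,d)$ in case (ii). In both cases we may take $\alpha^2q$ as small as we wish. Then $h=|\alpha|q\le\sqrt{\alpha^2q}$ is also small.

Define
$$\Lambda_{T+1}=0,\qquad\Lambda_t=\lambda_t+\alpha^2\bar\beta\Lambda_{t+1},\qquad\omega_\nu=\beta\Lambda_tp_\nu .$$
We may assume that the estimator computes conditional means. Conditioning on the time of the last arrival gives
$$\sum_t\lambda_tD_t=\text{const}+\sum_\nu\omega_\nu\sum_J\pi_J\,\mathrm{mmse}(\mathbf s_t|f_{G^+}). \tag{3}$$
The same formula, with the same constant, holds in the Gaussian model. The weights of the children of $\nu$ sum to at most $\gamma\omega_\nu$, where $\gamma=1/(\alpha^2\bar\beta)$ in case (i) and $\gamma=1$ in case (ii).

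Call a joint law of the scalar source and square-integrable variables $(u_\nu)$ *causal* if each $w_{t+1}$ is independent of the collection of all variables of times at most $t$. The next lemma gives a predictor for which $y_\nu$ is the ideal value of $u_\nu$ once all future costs are counted.

**Lemma 1.** *There is a constant $M\ge1$ such that, for small $h$, there exist $a$ with $\|a_\nu\|\le Mh$ and numbers $\phi_\nu=\omega_\nu(1+O(Mh))$ for which every causal law satisfies*
$$\sum_\nu\omega_\nu\sum_J\pi_J\Big\{\mathbb E(s_t-\hat s_{\nu,J})^2-\mathbb E_{\mathsf Q}(s_t-\hat s_{\nu,J})^2\Big\}=\sum_\nu\phi_\nu\,\mathbb E\big[(u_\nu-y_\nu)^2-qy_\nu^2\big]. \tag{4}$$

*Proof.* Consider any $a$ with all $\|a_\nu\|\le Mh$, where $M^2h\le1$. The constants in this proof do not depend on $M$.

**Step 1: Gaussian estimates.** Put
$$\xi_\nu=(\xi^s,\xi^u)=(s_t,u_\Pi)-\mathbb E_{\mathsf Q}[(s_t,u_\Pi)|u_A],$$
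so that $y_\nu=\xi^s-a_\nu^\top\xi^u$. Since $\sigma_\nu\le\sqrt{\operatorname{Var}s_t}+\sqrt d\,Mh\max_{\mu\in\Pi}\sigma_\mu$, induction gives $1\le\sigma_\nu^2\le C$.

Given all variables of earlier times, each $u_\mu$ has variance at least $(1-q)^2+q(1-q)=1-q$. So the matrix $\operatorname{Cov}(\xi^u,u_\nu)/(1-q)$, formed from the joint covariance of these variables, has bounded diagonal and determinant at least $1$. Its eigenvalues therefore lie in $[1/C,C]$. For a pending node $\mu$ of time $k$,
$$\operatorname{Cov}(s_t,u_\mu|u_A)=\alpha^{t-k}(1-q)\operatorname{Cov}(s_k,y_\mu|u_A)=(1-q)\,O(|\alpha|). \tag{5}$$

Now write $\xi^s=u_\nu+(1-q)a_\nu^\top\xi^u+(q\xi^s-z_\nu)$. By (5), the last term has covariance $(1-q)O(h)$ with $\xi^u$. Its covariance with $u_\nu$ is $q(1-q)\operatorname{Cov}(a_\nu^\top\xi^u,y_\nu)=(1-q)O(M^2h^2)$. Projecting on the span of $\xi^u_J$ and $u_\nu$ gives
$$s_t-\hat s_{\nu,J}=\xi^s-k_Ju_\nu-g_J^\top\xi^u,\qquad k_J=1+O(Mh),\quad g_J=(1-q)P_Ja_\nu+O(h). \tag{6}$$
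Here $P_J$ is the orthogonal projection on the vectors supported on $J$, in the inner product with matrix $\operatorname{Cov}(\xi^u|u_\nu)/(1-q)$.

Since $P_\emptyset=0$, the matrix $\bar P=(1-q)\sum_J\pi_JP_J$ has norm at most $1-\bar\beta^d$ in this inner product. Hence $\|(I-\bar P)^{-1}\|\le C$.

**Step 2: Decay of perturbations.** For a child $\nu'$ of $\nu$, the vector $\xi_{\nu'}$ is obtained from $(\alpha\xi^s+w_{t+1},u_\nu,\xi^u)$ as follows. If a pending packet is reported received, we subtract the regression on its coordinate. We then delete the coordinate that is no longer pending, if there is one. Thus
$$\xi_{\nu'}=F_{\nu'}(\xi_\nu,u_\nu)+(w_{t+1},0),$$
where the linear map $F_{\nu'}$ is bounded and its first row is $O(|\alpha|)$.

Start from any value $(\xi,u)$ at $\nu$ and run the recursion without noise. That is, set $w=0$ and $u_\mu=(1-q)y_\mu$ at all strict descendants $\mu\succ\nu$. We claim that
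$$\sum_{\mu\succeq\nu}\omega_\mu(\|\xi_\mu\|^2+u_\mu^2)\le C\omega_\nu(\|\xi\|^2+u^2). \tag{7}$$
This is immediate in case (i). In case (ii) it suffices to prove uniform geometric decay along each path.

Suppose first that $q\le1/2$. Let $\mu'$ lie $d+1$ generations below a node $\mu$, and let $\bar F$ be the noiseless transition from $\xi_\mu$ to $\xi_{\mu'}$. Under $\mathsf Q$ we have $\xi_{\mu'}=\bar F\xi_\mu+n$ with $n$ independent of $\xi_\mu$. The determinant argument of Step 1 bounds the eigenvalues of $\Sigma_\mu=\operatorname{Cov}\xi_\mu$ above and below. Applied conditionally on all variables up to the time of $\mu$, it also gives $\operatorname{Cov}n\succeq I/C$. Hence
$$\bar F\Sigma_\mu\bar F^\top\preceq(1-1/C)\Sigma_{\mu'} .$$
So $\bar F$ is a strict contraction between the uniformly equivalent norms defined by $\Sigma_\mu^{-1}$ and $\Sigma_{\mu'}^{-1}$.

Suppose next that $q>1/2$, so that $|\alpha|\le2h$. By (1) and the calculation in (5), all the regression coefficients in $F$ are $O(Mh)$. Each transition is then within $O(Mh)$ of the shift
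$$(\xi^s,\xi_1^u,\dots,\xi^u_d)\mapsto(0,(1-q)\xi^s,\xi^u_1,\dots,\xi^u_{d-1}).$$
A product of $d+1$ transitions therefore has norm $O(Mh)\le1/2$. This proves (7).

**Step 3: A fixed point.** Define quadratic forms backward in time, with $y=\xi^s-a_\nu^\top\xi^u$:
$$\begin{aligned}
\Psi_\nu(\xi,u)&=\sum_{\nu'\text{ child of }\nu}\Theta_{\nu'}\big(F_{\nu'}(\xi,u)\big),\\
\Phi_\nu(\xi,u)&=\omega_\nu\sum_J\pi_J(\xi^s-k_Ju-g_J^\top\xi^u)^2+\Psi_\nu(\xi,u),\\
\Theta_\nu(\xi)&=\Phi_\nu\big(\xi,(1-q)y\big)+\phi_\nu q(1-q)y^2 .
\end{aligned}$$
Here $\phi_\nu$ is the coefficient of $u^2$ in $\Phi_\nu$.

Assume inductively that $0\le\phi_\mu\le2\omega_\mu$ for $\mu\succ\nu$. Unrolling the recursion expresses $\Psi_\nu$ as a sum over $\mu\succ\nu$ along the noiseless trajectory. The term of $\mu$ is
$$\omega_\mu\sum_J\pi_J\big(q\xi_\mu^s+O(Mh)\|\xi_\mu\|\big)^2+\phi_\mu q(1-q)y_\mu^2 .$$
The first row of $F_\mu$ is $O(|\alpha|)$. So this term is at most $C\omega_\mu(\alpha^2q+M^2h^2)\le C\omega_\mu h$ times the squared norm of the trajectory at the parent of $\mu$. By (7),
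$$0\le\Psi_\nu\le Ch\,\omega_\nu(\|\xi\|^2+u^2).$$
Together with (6), this yields
$$\tfrac12\partial_u\Phi_\nu=\phi_\nu\big[u-\chi_\nu(\xi^s-\tilde a_\nu^\top\xi^u)\big],$$
where $\phi_\nu=\omega_\nu(1+O(Mh))$, $\chi_\nu=1+O(Mh)$ and $\tilde a_\nu=\bar Pa_\nu+O(h)$. This closes the induction.

The continuous map $a\mapsto\big((I-\bar P)^{-1}(\tilde a_\nu-\bar Pa_\nu)\big)_\nu$ has components of norm at most $Ch$. Choose $M\ge C$. Brouwer's theorem gives a fixed point, and at that point $\tilde a=a$. We fix this $a$.

**Step 4: The identity.** If $\chi_\nu=1$, then
$$\Phi_\nu(\xi,u)=\Theta_\nu(\xi)+\phi_\nu[(u-y)^2-qy^2], \tag{8}$$
since the two sides have the same derivative in $u$ and agree at $u=(1-q)y$.

Suppose that (8) holds at all $\mu\succ\nu$. For any causal law, telescoping gives
$$\mathbb E\Phi_\nu(\xi_\nu,u_\nu)=\sum_{\mu\succeq\nu}\omega_\mu\sum_J\pi_J\mathbb E(s-\hat s_{\mu,J})^2-\sum_{\mu\succ\nu}\phi_\mu\mathbb E[(u_\mu-y_\mu)^2-qy_\mu^2]-\text{const}, \tag{9}$$
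where $s$ is the state at the time of $\mu$ and the constant does not depend on the law.

Apply (9) to $\mathsf Q$ with the single variable $u_\nu$ multiplied by $1+\epsilon$, and differentiate at $\epsilon=0$. The first sum contributes zero by the orthogonality principle. The second contributes multiples of $\mathbb E_{\mathsf Q}[z_\mu u_\nu]=0$. The left side contributes
$$2\phi_\nu\mathbb E_{\mathsf Q}[u_\nu(u_\nu-\chi_\nu y_\nu)]=2\phi_\nu(1-q)\sigma_\nu^2(1-\chi_\nu).$$
So $\chi_\nu=1$, and by backward induction (8) holds at every node.

At the root, (8) and (9) give (4) up to an additive constant. Both sides of (4) vanish under $\mathsf Q$, so that constant is zero. ∎

### C. Impossibility (Converse)

Take $a$ from Lemma 1, and consider any code of any frame length $N$. Define frames $\mathbf u_\nu$ recursively by requiring
$$\hat s_{\nu,\emptyset}(\mathbf u_A,\mathbf u_\nu)=\mathbb E[\mathbf s_t|f_{A^+}]. \tag{10}$$
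This is possible because $k_\emptyset\neq0$. The resulting law is causal in each entry. Moreover, $\mathbf u_H$ is a function of $f_H$ for every set $H$ of the form $G$ or $G^+$.

Let $o$ be a vector of linear forms in $s$, $u$ and fresh Gaussian noises. We compare the conditional law of its frame $\mathbf o$ under the code with the law predicted by the model:
$$\mathsf K(o|H)=\tfrac1N\mathbb E\,D\big(P_{\mathbf o|f_H}\,\|\,\mathsf Q^{\otimes N}_{\mathbf o|\mathbf u_H}\big),\qquad\mathsf W(o|H)^2=\tfrac1N\mathbb E\,W_2^2\big(P_{\mathbf o|f_H},\mathsf Q^{\otimes N}_{\mathbf o|\mathbf u_H}\big).$$
Here $D$ is relative entropy and $W_2$ is the quadratic Wasserstein distance. All such quantities below are finite, because the packets take finitely many values. They are unchanged if a function of $u_H$ is added to $o$, and they do not increase if independent noise is added.

Talagrand's inequality [12] states that $W_2^2(P,\mathcal N(m,\Sigma))\le2\|\Sigma\|\,D(P\|\mathcal N(m,\Sigma))$. With data processing, it gives, for any matrix $B$,
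$$\mathsf W(Bo|H)^2\le2\,\|B\operatorname{Cov}_{\mathsf Q}(o|u_H)B^\top\|\;\mathsf K(o|H). \tag{11}$$
In the other direction, let $n$ be standard Gaussian. Joint convexity of relative entropy, applied to an optimal coupling, gives
$$\mathsf K(o+\sqrt\theta\,n|H)\le\mathsf W(o|H)^2/(2\theta). \tag{12}$$

Let $\delta>0$ be a small constant, to be chosen at the end. We take $\alpha^2q$ so small that
$$M|\alpha|\sqrt q\le\delta^{d+3},\qquad|\phi_\nu/\omega_\nu-1|\le\delta. \tag{13}$$
Let $u_{(j)}$ be the pending variable of time $t-j$, and let the $n_j$ be fresh standard Gaussians. For $c\in\mathbb R^\Pi$ define
$$v_\nu(c)=\Big(y_\nu+c^\top u_\Pi,\ \big(\delta^ju_{(j)}+n_j\big)_{j=1}^{|\Pi|}\Big),\qquad v_\nu=v_\nu(0),\qquad\eta_\nu=\max_J\mathsf K(v_\nu|G^+).$$
The number $\eta_\nu$ measures how far the code departs from the model at $\nu$. We first show that little of this departure is passed on to later times.

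**Lemma 2.** *Put $r_\nu=0$ at the root, and for each child $\nu'$ of $\nu$ put*
$$r_{\nu'}=(|\alpha|+C\delta)\,r_\nu+C\delta\sqrt{\eta_\nu}. \tag{14}$$
*For a suitable $C$, all $\nu$, all $J$ and all $\|c\|\le\delta^{d+1}$,*
$$\mathsf W(v_\nu(c)|G)\le r_\nu,\qquad\mathsf K(v_\nu(c)|G)\le r_\nu^2 .$$

*Proof.* At the root both quantities are zero. Let $\nu'$ be a child of $\nu$. Every conditioning set $H=A_{\nu'}\cup J'$ at $\nu'$ equals $G$ or $G^+$ for some $J\subseteq\Pi_\nu$. Write $v=v_\nu$, and let $e$ be the unit vector of the first coordinate.

We have $s_{t+1}=\alpha(y_\nu+a_\nu^\top u_\Pi)+w_{t+1}$ up to a function of $u_A$. Hence, up to a function of $u_H$,
$$v_{\nu'}(c)=B\big(y_\nu,(\delta^ju_{(j)})_j\big)+\ell u_\nu+n',\qquad B=\alpha ee^\top+O(\delta),\quad\ell=O(\delta).$$
The noise $n'$ is standard Gaussian, has first entry $w_{t+1}$, and is independent of all variables of times at most $t$.

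Let $\tilde n$ be an independent Gaussian vector with covariance
$$\Gamma=\tfrac12I-B\operatorname{diag}(0,1,\dots,1)B^\top=\tfrac12I+O(\delta^2),$$
and put $o=Bv+\ell u_\nu+\tilde n$. Up to the same shift, $v_{\nu'}(c)$ has the conditional law of $o+\mathcal N(0,\frac12I)$, both under the code and under $\mathsf Q$. By (12), it suffices to prove $\mathsf W(o|H)\le r_{\nu'}$.

The matrix $\Sigma=\operatorname{Cov}_{\mathsf Q}(v|u_{G^+})$ is bounded, and its first diagonal entry is at most $q\sigma_\nu^2$. By (11) and (13), every matrix $\tilde B=\alpha ee^\top+O(\delta)$ satisfies
$$\|\tilde B\Sigma\tilde B^\top\|=O(\delta^2),\qquad\mathsf W(\tilde Bv|G^+)\le C\delta\sqrt{\eta_\nu}. \tag{15}$$
If $H=G^+$, then $u_\nu$ is known and (15) finishes the proof.

Now let $H=G$. Write $\mathbb E_{\mathsf Q}[v|u_{G^+}]=Lu_\nu+m$, with $m$ a function of $u_G$. With $\varsigma^2=\operatorname{Var}_{\mathsf Q}(y_\nu|u_G)\in[1,\sigma_\nu^2]$, we have
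$$e^\top L=\frac{\varsigma^2}{(1-q)\varsigma^2+q\sigma_\nu^2}\ge\frac1C .$$
The matrix $B'=B+\ell e^\top/(e^\top L)$ is therefore $\alpha ee^\top+O(\delta)$, and it satisfies $B'L=BL+\ell$. Put
$$o'=B'v+(B-B')m+\tilde n',\qquad\operatorname{Cov}\tilde n'=\Gamma+B\Sigma B^\top-B'\Sigma B'^\top\succeq0,$$
with $\tilde n'$ independent and Gaussian.

If $v$ has the conditional law $\mathcal N(Lu_\nu+m,\Sigma)$, then $o$ and $o'$ have the same conditional law. In particular, this is so under $\mathsf Q$. Under the code, the laws of $\mathbf o$ and $\mathbf o'$ given $f_{G^+}$ are within $\mathsf W(Bv|G^+)$ and $\mathsf W(B'v|G^+)$, respectively, of that common Gaussian law, in normalized root-mean-square $W_2$ distance. Averaging over $f_\nu$ cannot increase the distance between them. The triangle inequality now gives
$$\mathsf W(o|G)\le\mathsf W(Bv|G^+)+\mathsf W(B'v|G^+)+\mathsf W(o'|G)\le C\delta\sqrt{\eta_\nu}+\|B'\|\,r_\nu .$$
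Since $\|B'\|\le|\alpha|+C\delta$, this is at most $r_{\nu'}$. ∎

We next show that a departure from the model uses up rate. Define
$$\rho_\nu=\frac{\mathbb E\big[\|\mathbf u_\nu-\mathbf y_\nu\|^2-q\|\mathbf y_\nu\|^2\big]}{2q\sigma_\nu^2N}.$$

**Lemma 3.** *At every node, $\rho_\nu\ge(1-\delta)\eta_\nu-2r_\nu^2$.*

*Proof.* Fix $J$ and drop the index $\nu$. Put $\theta=q\sigma^2/\delta$ and $\varsigma^2=\operatorname{Var}_{\mathsf Q}(y|u_G)$. With a fresh standard Gaussian $n_0$, define the auxiliary observation
$$x=y+\frac\theta{\varsigma^2}\,\mathbb E_{\mathsf Q}[y|u_G]+\sqrt\theta\,n_0 .$$
Then $\mathbb E_{\mathsf Q}[y|x,u_G]=\varsigma^2x/(\varsigma^2+\theta)$, which does not involve $u_G$. Consequently
$$\mathsf Q(u|x,u_G)=\mathsf Q(u|x,u_A). \tag{16}$$

Given $f_G$, the frame $\mathbf x$ is a noisy function of $\mathbf v$. Therefore
$$\begin{aligned}
\tfrac N2\ln\tfrac1q\ge H(f|f_A)&\ge I(f;\mathbf x|f_A)+I(f;\mathbf v|\mathbf x,f_G)\\
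&=I(f;\mathbf x|f_A)+I(f;\mathbf v|f_G)-I(f;\mathbf x|f_G).
\end{aligned} \tag{17}$$
By the definition of $\mathsf K$ and Bayes' rule, each of the three terms has the form
$$\tfrac1NI(f;\mathbf o|f_H)=\tfrac1N\mathbb E\ln\frac{\mathsf Q(\mathbf u|\mathbf o,\mathbf u_H)}{\mathsf Q(\mathbf u|\mathbf u_H)}+\mathsf K(o|H\cup\{\nu\})-\mathsf K(o|H).$$
We have $\mathsf Q(u|v,u_G)=\mathsf Q(u|y)$ and $\mathsf Q(u|u_A)=\mathsf Q(u)$. By (16), the three logarithmic terms therefore combine to
$$\tfrac1N\mathbb E\ln\frac{\mathsf Q(\mathbf u|\mathbf y)}{\mathsf Q(\mathbf u)}=\tfrac12\ln\tfrac1q-\rho .$$
Dropping two nonnegative divergences from (17), we obtain
$$\rho\ge\mathsf K(v|G^+)-\mathsf K(x|G^+)-\mathsf K(v|G)-\mathsf K(x|A).$$

We bound the three subtracted terms.

- By (12) and (11), $\mathsf K(x|G^+)\le(q\sigma^2/\theta)\mathsf K(v|G^+)=\delta\,\mathsf K(v|G^+)$.
- By Lemma 2, $\mathsf K(v|G)\le r^2$.
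- Up to a function of $u_A$, the variable $x$ is a noisy version of the first entry of $v(c)$. By (5) and (13), $\|c\|=O\big((q/\delta)(|\alpha|+Mh)\big)\le\delta^{d+1}$. So Lemma 2 with $J=\emptyset$ gives $\mathsf K(x|A)\le r^2$.

Maximizing over $J$ completes the proof. ∎

*Proof of (2).* The gain of the optimal estimator over the linear one is
$$\Delta_{\nu,J}=\tfrac1N\mathbb E\big\|\mathbb E[\mathbf s_t|f_{G^+}]-\hat{\mathbf s}_{\nu,J}\big\|^2=\tfrac1N\mathbb E\|\mathbf s_t-\hat{\mathbf s}_{\nu,J}\|^2-\mathrm{mmse}(\mathbf s_t|f_{G^+}).$$
By (10), $\Delta_{\nu,\emptyset}=0$.

For general $J$, let $g=(1,(\delta^{-j}a_{\nu,j})_j)$. Then $g^\top v_\nu$ equals $s_t$ plus a function of $u_A$ plus independent zero-mean noise. Under $\mathsf Q$, its standard deviation given $u_{G^+}$ is at most
$$\sqrt q\,\sigma_\nu+C\delta^{-d}Mh\le(1+\delta)\sqrt q\,\sigma_\nu .$$
The distance between two means is at most the $W_2$ distance. So (11) gives
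$$\Delta_{\nu,J}\le2q\sigma_\nu^2(1+\delta)^2\eta_\nu .$$

Apply (4) to each entry of the frames, and use (3), Lemma 3 and $\pi_\emptyset\ge\bar\beta^d$:
$$\begin{aligned}
\sum_t\lambda_t\big(D_t-D_t(a)\big)&=\sum_\nu\Big(2q\sigma_\nu^2\phi_\nu\rho_\nu-\omega_\nu\sum_J\pi_J\Delta_{\nu,J}\Big)\\
&\ge2q\sum_\nu\omega_\nu\sigma_\nu^2\Big\{\big[(1-\delta)^2-(1+\delta)^2(1-\bar\beta^d)\big]\eta_\nu-4r_\nu^2\Big\}.
\end{aligned} \tag{18}$$

It remains to bound the terms $r_\nu^2$. Let $\|r\|_t^2$ be the sum of $\omega_\nu r_\nu^2$ over the nodes of time $t$, and define $\|\sqrt\eta\|_t$ likewise. By (14),
$$\|r\|_{t+1}\le\sqrt\gamma\,\big[(|\alpha|+C\delta)\|r\|_t+C\delta\|\sqrt\eta\|_t\big].$$
In case (i) this recursion has a fixed number of steps. In case (ii) we have $\gamma=1$, and $|\alpha|+C\delta\le(1+\bar\alpha)/2$ for small $\delta$. In both cases
$$\sum_\nu\omega_\nu r_\nu^2\le C\delta^2\sum_\nu\omega_\nu\eta_\nu .$$
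The right side of (18) is thus at least $2q(\bar\beta^d-C\delta)\sum_\nu\omega_\nu\eta_\nu$. This is nonnegative for small $\delta$, which proves (2) and Theorem 1. ∎

## IV. ACKs Delayed by One Time Unit

For $d=1$, a separate argument gives an explicit threshold. In this section $G=A\cup\Pi$. Let $X$, $Z$, $D^-$ and $D^+$ be the conditional variances of $s_t$ given $u_A$, $u_G$, $u_{A^+}$ and $u_{G^+}$, respectively. Write the predictor in (1) as
$$y_\nu=s_t-(1-c)\,\mathbb E_{\mathsf Q}[s_t|u_A]-c\,\mathbb E_{\mathsf Q}[s_t|u_G].$$
Then $\sigma^2=Z+(1-c)^2(X-Z)$, and
$$D^-=qX+(1-q)\frac{c^2Z(X-Z)}{\sigma^2},\qquad\frac1{D^+}=\frac1Z+\frac{1-q}{q\sigma^2}. \tag{19}$$

The children $\nu0$ and $\nu1$ correspond to $b_{t-1}=0$ and $b_{t-1}=1$. Their pairs of sets are $(A,A^+)$ and $(G,G^+)$. At the root, $X=Z=W_1$. We introduce a dummy bit $b_0$, so that the root too has two children, with identical states. Finally, put $\tilde D=\beta D^++\bar\beta D^-$.

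**Theorem 2 (Unit delay).** *Let $d=1$ and $|\alpha|<1$, and suppose that*
$$\frac{\alpha^2}{1-\alpha^2}\,2^{-2R}\le\frac{1-\beta}2. \tag{20}$$
*Then $\bar D_T^*=V_1(W_1,W_1)/T$ for every $T$, where $V_{T+1}=0$ and*
$$\begin{aligned}
V_t(X,Z)=\min_{0\le c\le1}\big\{&\beta\tilde D+\bar\beta(\beta Z+\bar\beta X)+\bar\beta\,V_{t+1}(\alpha^2X+1,\alpha^2D^-+1)\\
&+\beta\,V_{t+1}(\alpha^2Z+1,\alpha^2D^++1)\big\}.
\end{aligned}$$

*Remark 3.* For $\alpha=0.7$ and $\beta=0.5$, condition (20) holds for all $R\ge1$. This includes the numerical example of [1, Sec. VI], where $R=2$. If $\alpha^2\le\bar\beta/(2+\bar\beta)$, then (20) holds at every rate.

Scheme 1 achieves the stated value, so only the converse needs proof.

### A. Choice of the Predictor

Assign a number $\tau\ge0$ to each node, and use $c=\tau/(Z+\tau)$. Then $1\le Z\le X\le S$ and $D^+\le qX\le D^-$ at all nodes. Define
$$\epsilon^-=\frac{D^-+\tau}{X+\tau}=\frac{qZ}{Z+\tau}\Big(1+\frac\tau{D^+}\Big),\qquad\epsilon^+=\frac{D^+(D^++\tau)}{Z(Z+\tau)}. \tag{21}$$
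The two expressions for $\epsilon^-$ agree because, by (19), both equal $q+(1-q)(1-c)\tau/\sigma^2$.

Starting from $\kappa=\zeta=0$ at time $T+1$, define
$$\begin{aligned}
g^-&=1+\alpha^2\zeta_{\nu0},&\kappa_\nu&=\bar\beta(1+\alpha^2\kappa_{\nu0})+\beta\epsilon^-g^-,\\
g^+&=1+\alpha^2\zeta_{\nu1},&\zeta_\nu&=\bar\beta(1+\alpha^2\kappa_{\nu1})+j_\nu,\qquad j_\nu=\beta\epsilon^+g^+ .
\end{aligned}$$
Since $0\le\epsilon^\pm\le1$, we have $1\le g^\pm\le T$. The map that replaces each $\tau$ by
$$\frac{\beta g^+D^+(D^++\tau)}{\bar\beta g^-(D^-+\tau)}$$
is continuous, positive and bounded. By Brouwer's theorem we can choose all $\tau>0$ so that
$$\bar\beta g^-(D^-+\tau)=\beta g^+D^+(D^++\tau)/\tau. \tag{22}$$

Take $\Lambda_t$ as in Sec. III-B with $\lambda_t=1$, so that $\beta\Lambda_t\le1$. We claim that $1+\alpha^2\kappa$ and $1+\alpha^2\zeta$ lie in $[\Lambda_t,2\Lambda_t]$ at all nodes of time $t+1$. This is clear for $t=T$.

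Suppose that it holds for $t$, and consider a node of time $t$. Then $g^+\le2g^-$. So (22) gives $\tau\le2\beta D^+/\bar\beta$, and hence $1+\tau/D^+\le2/\bar\beta$. Condition (20) reads $\alpha^2qS\le\bar\beta/2$. Together with (21), it yields
$$\alpha^2\tau\le\beta,\quad\alpha^2(D^-+\tau)\le1,\quad\alpha^2\epsilon^+\le\frac{\bar\beta}2,\quad\alpha^2\epsilon^-\le\min\{\alpha^2,1-\alpha^2\}\le\frac12. \tag{23}$$
Thus $1+\alpha^2\kappa_\nu$ and $1+\alpha^2\zeta_\nu$ are at least $1+\alpha^2\bar\beta\Lambda_t=\Lambda_{t-1}$. They are at most $1+2\alpha^2\bar\beta\Lambda_t+\beta\Lambda_t\le2\Lambda_{t-1}$. This proves the claim, so (23) holds at all nodes.

It follows that $\alpha^2j_{\nu0}\le\beta\bar\beta\Lambda_{t+1}\le\bar\beta$, with $j=0$ at time $T+1$. Also $g^--\alpha^2j_{\nu0}\ge1$. Using (23) again,
$$\frac{\alpha^2j_{\nu0}}{g^-}\le\frac{\bar\beta}{1+\bar\beta}\le\frac{1-\alpha^2\tau}{1+\alpha^2D^-}=:p. \tag{24}$$

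### B. Impossibility (Converse)

Consider any code. Let $H$ be a set of packets whose conditional variance at time $t$ in the Gaussian model is $P$. Let $\mathcal I_H(x)$ be the conditional Fisher information per entry of $\mathbf s_t+\sqrt x\,\mathbf n$ given $f_H$, with $\mathbf n$ standard Gaussian. Define
$$\psi_H(x)=(P+x)^2\,\mathcal I_H(x)-(P+x),\qquad\bar\psi_H(x)=(P+x)\int_x^\infty\frac{\psi_H(x')}{(P+x')^2}\,dx' .$$

For $x'>x$ and $0\le k\le1$, Stam's inequality [14] gives
$$\mathcal I_H(x')\le k^2\,\mathcal I_H(x)+\frac{(1-k)^2}{x'-x}.$$
Taking $k=(P+x)/(P+x')$ shows that $\psi_H$ is nonincreasing. Its tail average $\bar\psi_H$ is then also nonincreasing. The Cramér–Rao bound $\mathcal I_H(x)\ge1/(\mathrm{mmse}(\mathbf s_t|f_H)+x)$, with $x\to\infty$, gives
$$P-\mathrm{mmse}(\mathbf s_t|f_H)\le\bar\psi_H(x)\le\psi_H(x). \tag{25}$$
When time advances with $H$ fixed, $\psi_H(x)$ becomes $\alpha^2\psi_H((1+x)/\alpha^2)$. The same holds for $\bar\psi_H$.

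As in (17), with $\mathbf x=\mathbf s_t+\sqrt\tau\,\mathbf n$,
$$\tfrac N2\ln\tfrac1q\ge I(f_\nu;\mathbf x|f_A)+I(f_\nu;\mathbf s_t|\mathbf x,f_G).$$
De Bruijn's identity [14] states that the conditional differential entropy of $\mathbf s_t+\sqrt x\,\mathbf n$ given $f_H$ has derivative $N\mathcal I_H(x)/2$. Hence
$$\ln\tfrac1q\ge\int_\tau^\infty(\mathcal I_{A^+}-\mathcal I_A)\,dx+\int_0^\tau(\mathcal I_{G^+}-\mathcal I_G)\,dx .$$
By (21), equality holds if each $\mathcal I_H(x)$ is replaced by $1/(P+x)$. Subtracting that equality and using monotonicity, we get
$$\frac{\bar\psi_{A^+}(\tau)}{D^-+\tau}+\frac{\tau\,\psi_{G^+}(\tau)}{D^+(D^++\tau)}\le\frac{\bar\psi_A(0)}{X+\tau}+\frac{\tau\,\psi_G(0)}{Z(Z+\tau)} .$$
Multiplying by the common value in (22) gives
$$\bar\beta g^-\bar\psi_{A^+}(\tau)+\beta g^+\psi_{G^+}(\tau)\le\bar\beta\epsilon^-g^-\bar\psi_A(0)+j_\nu\psi_G(0). \tag{26}$$

Let $\Gamma_\nu$ be the total distortion of the model minus that of the code over times $t,\dots,T$, conditioned on reaching $\nu$. We prove by backward induction that
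$$\Gamma_\nu\le\bar\beta\kappa_\nu\bar\psi_A(0)+\beta\big[(\zeta_\nu-j_\nu)\bar\psi_G(0)+j_\nu\psi_G(0)\big]. \tag{27}$$

**Basic step.** At time $T+1$ both sides are zero.

**Inductive step.** At time $t$ the estimator holds $A$, $G$, $A^+$ or $G^+$, with probabilities $\bar\beta^2$, $\beta\bar\beta$, $\beta\bar\beta$ and $\beta^2$. By (25) and the induction hypothesis at both children,
$$\begin{aligned}
\Gamma_\nu\le{}&\bar\beta^2(1+\alpha^2\kappa_{\nu0})\bar\psi_A(0)+\beta\bar\beta(1+\alpha^2\kappa_{\nu1})\bar\psi_G(0)+\beta^2g^+\psi_{G^+}(\alpha^{-2})\\
&+\beta\bar\beta\big[(g^--\alpha^2j_{\nu0})\bar\psi_{A^+}(\alpha^{-2})+\alpha^2j_{\nu0}\psi_{A^+}(\alpha^{-2})\big].
\end{aligned}$$
By (23), $\tau\le\alpha^{-2}$, so $\psi_{G^+}(\alpha^{-2})\le\psi_{G^+}(\tau)$. Splitting the tail average at $\alpha^{-2}$ gives
$$\bar\psi_{A^+}(\tau)\ge p\,\psi_{A^+}(\alpha^{-2})+(1-p)\,\bar\psi_{A^+}(\alpha^{-2}).$$
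By (24) and (25), the square bracket is therefore at most $g^-\bar\psi_{A^+}(\tau)$. Applying (26), multiplied by $\beta$, yields (27).

At the root, $A=G=\emptyset$ and $\psi_\emptyset=0$. Hence $\Gamma_{\rm root}\le0$. So the total distortion of the code is at least that of the model, which is at least $V_1(W_1,W_1)$. This proves Theorem 2. ∎

### C. Suboptimality of Greedy Quantization

With instantaneous ACKs, one scheme minimizes all the distortions at once [1]. This fails for unit delay.

**Corollary 1.** *Let $d=1$ and $T=3$, and fix $\alpha$, $\beta$ and $W_1$. For all large $R$, no point of the distortion–rate region minimizes both $D_2$ and $D_3$.*

*Proof.* By Sec. III, the region is generated by the compact set of predictors with $\|a_\nu\|\le Mh$. These have $c=O(q)$. If some point minimized both distortions, then so would one of these predictors. It would satisfy $\partial_c\tilde D=0$ at time 2 and at both nodes of time 3. Index the latter by $b_1\in\{0,1\}$.

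We have $D_3=\bar\beta(\alpha^2D_2+1)+\beta(\bar\beta\tilde D_0+\beta\tilde D_1)$. Its derivative in the time-2 coefficient $c$ equals
$$\alpha^2\beta^2\,(\partial_cD^+)\,(\partial_Z\tilde D_1-\partial_Z\tilde D_0),$$
and $\partial_cD^+\ne0$. So we would need $\partial_Z\tilde D_0=\partial_Z\tilde D_1$.

Let $q\to0$. At both time-3 nodes $Z\to1$, and (19) gives
$$\partial_cD^-\sim2c(X-1)/X,\qquad\partial_cD^+\sim-2q(X-1).$$
Hence $c\sim\beta qX/\bar\beta$. Again by (19),
$$\partial_Z\tilde D=\beta(q^2X^2+2qc)+\bar\beta c^2(1-2/X)+o(q^2)=\frac\beta{\bar\beta}\,q^2X^2+o(q^2).$$
But $X_0=1+\alpha^2+\alpha^4W_1$, whereas $X_1\to1+\alpha^2$. The two derivatives therefore differ for small $q$. ∎

## V. Low Rates and Strong Memory

One might hope that Theorems 1 and 2 hold at all rates. We show that they do not, even for stationary processes and unit delay.

**Theorem 3 (Necessity of a threshold).** *There is an absolute constant $\beta_0>0$ with the following property. Let $d=1$, $T=3$, $|\alpha|<1$, $W_1=S$, $R\ge1/2$ and $\beta\le\beta_0$. If*
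$$\frac{2^{-2R}}{1-\alpha^2}\ge\beta^{-3},$$
*then $\bar D_3^*<\inf_a\frac13\sum_tD_t(a)$.*

*Remark 4.* Fix $\beta\le\beta_0$ and consider stationary processes. By Theorems 2 and 3, the rate above which leaky DPCM is optimal for all horizons is $\frac12\log_2\frac1{1-\alpha^2}+O_\beta(1)$ as $|\alpha|\to1$.

*Proof.* All constants in this proof are absolute. Divide all variances by $qS$. The state then has variance $1/q$, the driving noise has variance $\iota\le\beta^3$, and $1-\alpha^2\le\beta^3$.

Index the time-2 node by $2$ and the time-3 nodes by $b_1\in\{0,1\}$. Then $\sum_tD_t=\text{const}+\beta\mathcal J$, where
$$\mathcal J=(1+\alpha^2\bar\beta)\tilde D_2+\bar\beta\tilde D_0+\beta\tilde D_1 .$$
The states $(X,Z)$ at nodes $2$, $0$ and $1$ are, respectively,
$$(1/q,\ \alpha^2+\iota),\qquad(1/q,\ \alpha^2D_2^-+\iota),\qquad(\alpha^2Z_2+\iota,\ \alpha^2D_2^++\iota).$$
Let $\Delta$ denote the change relative to the scheme with all $c=0$. Put
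$$k_1=\frac{2(1-q)^2}{(2-q)^2},\qquad k_2=(1-q)^2,\qquad\Upsilon=\frac{\beta^2k_1^2}{4k_2}.$$

*Lower bound for leaky DPCM.* We may assume $\Delta\mathcal J\le0$. For any predictor, $\Delta D^-=D^--qX\ge0$ and $\Delta D^+\ge-1$ at each node. Hence $\Delta D_2^-$ and $\Delta D_0^-$ are $O(\beta)$.

When $Z<X$, every predictor corresponds to some real $c$, and (19) gives
$$\Delta D^-\ge\tfrac18Z(1-Z/X)\min\{c^2,1\}.$$
So $c_2=O(\sqrt\beta)$. Then $Z_0=1+O(\beta)$, $Z_1=1/(2-q)+O(\sqrt\beta)$ and $X_1=1+O(\beta^3)$. Thus $Z(1-Z/X)$ is bounded below at all three nodes. It follows that $c_0=O(\sqrt\beta)$ and
$$\Delta\tilde D_1\ge\tfrac1C\min\{c_1^2,1\}-C\beta\big(\min\{|c_1|,1\}+|c_2|\big)\ge-C\beta(\beta+|c_2|).$$

At the nodes $i\in\{2,0\}$ we have $q\sigma^2=qZ+(1-c)^2(1-qZ)$. Expanding (19), uniformly in $q\le1/2$,
$$\Delta D_i^-=k_2c_i^2\big(1+O(\sqrt\beta)\big),\qquad\Delta D_i^+=-k_1c_i+O(c_i^2+c_2^2+\beta^3). \tag{28}$$
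Therefore
$$\begin{aligned}
\Delta\mathcal J&\ge2(k_2c_2^2-\beta k_1c_2)+(k_2c_0^2-\beta k_1c_0)-C\sqrt\beta\,(c_2^2+c_0^2+\beta^2)\\
&\ge-\big(3+O(\sqrt\beta)\big)\Upsilon .
\end{aligned}$$

*A better code.* Take $c_2=3\beta k_1/(4k_2)$ and $c_1=0$. At node $0$, retransmit the lost packet $f_1$.

If this is the only packet received, the distortion is $1+O(\beta^3)$. If $f_2$ was also received, the estimator holds both codewords, and the distortion is $D_2^++O(\beta^3)$. So $\Delta\tilde D_0=-\beta k_1c_2+O(\beta^3)$. Also $\Delta\tilde D_1=O(\beta^2)$. With (28) at node 2,
$$\Delta\mathcal J=2k_2c_2^2-3\beta k_1c_2+O(\beta^{5/2})=-\big(\tfrac92+O(\sqrt\beta)\big)\Upsilon .$$
For small $\beta$, this is strictly below the bound for leaky DPCM. ∎

## VI. Discussion

### A. Rates Below the Threshold

The code of Theorem 3 exploits information in $f_2$ that becomes useful only after $f_1$ is recovered. Above the threshold, the driving noise destroys most of such information before it can be used, as Lemma 2 quantifies. We have not determined the region below the threshold. Nor have we determined the steady-state optimum for unstable processes, where the threshold of Theorem 1(i) depends on the horizon.

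### B. Long ACK Delays

The margin in (18) is $\bar\beta^d$, the probability that all pending packets are lost. For this reason our thresholds depend on $d$. Without ACKs, we obtain the region for each fixed horizon but not in steady state. Whether weak memory admits a threshold that is uniform in $d$ remains open.
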